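\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Effect of physical aging on the boson peak: exact calculation from the energy landscape of a three-dimensional model glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vibrational density of states (VDOS) of a glass is calculated from its thermal history. The glass is a three-dimensional network of large cells with Gaussian random energies. It is annealed to equilibrium and then quenched by steepest descent. For every annealing temperature below an explicit threshold, the resulting spectrum is proved to obey the equation of heterogeneous elasticity, with a modulus and a disorder parameter that are explicit functions of this temperature. Aging lowers the elastic contrast, the VDOS at all low frequencies, and the peak of the reduced specific heat. The effect goes beyond a rescaling of the Debye frequency. Near the threshold, the change of the boson peak and the difference between quenched and aged spectra are obtained in closed form. This difference is largest below the boson peak, as observed in poly(methyl methacrylate).
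\end{abstract}

\maketitle

\section{INTRODUCTION}

Annealing lowers the energy of a glass and raises its elastic moduli. Its action on the terahertz vibrations is less well understood. Duval et al.\ \cite{Duv03} compared, by inelastic neutron scattering, two samples of poly(methyl methacrylate) (PMMA) with fictive temperatures of 366 K and 390 K. The boson peak, i.e., the maximum of the vibrational density of states (VDOS) divided by the squared frequency, was lower in the aged sample. The difference was largest at 1.05 meV, below the peak at 1.75 meV. These authors ascribed it to a weaker elastic contrast at the nanometric scale. They left open the relation between this contrast and the energy landscape.

Later experiments found the same trend, but did not agree on its meaning. Monaco et al.\ \cite{Mon06} accounted for the annealing of a hyperquenched glass by the change of the elastic medium alone. Festi et al.\ \cite{Fes26}, in contrast, found that the peak of an ultrastable glass remains lower than that of the ordinary glass in Debye units.

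In the main theories, the thermal history is represented by a parameter. Heterogeneous elasticity theory \cite{Sch06,Sch07,Sch24} assumes a distribution of moduli and treats it in the self-consistent Born approximation. Its disorder parameter is adjusted to each sample. Grigera et al.\ \cite{Gri03} related the peak to the distance from a mechanical instability in the landscape, by random-matrix theory and simulation. Shimada and De Giuli \cite{Shi22} obtained elastic heterogeneity from a field theory of the quench, in which the statistics of the quench are an input. Moriel et al.\ \cite{Mor24} reproduced the effects of annealing by varying the couplings of a model of anharmonic oscillators, which has no phonons.

Thus, to our knowledge, the effect of aging on the boson peak has not been derived from the equations of motion of a solid with sound waves. Such a derivation is presented in this paper for a model that is solvable in the limit of large cells. The aged and quenched samples have the same Hamiltonian and differ only by their thermal treatment. The calculation gives the whole spectrum as a function of the fictive temperature, together with the relation between elastic contrast and depth in the landscape. No measurement or simulation is reported.

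\section{MODEL AND METHOD}

The sample is a three-dimensional lattice of unit masses with periodic boundary conditions. Its $N$ displacements $u$ produce the bond extensions $\eps=Ru$. The linear map $R$ has finite range, commutes with lattice translations and vanishes on uniform displacements. With unit springs, the dynamical matrix would be $L=R^TR$. The limiting distribution $\nu$ of its eigenvalues $\ell\le\ell_{\max}$ is supposed to have the usual acoustic form near zero: $d\nu=\ell^{1/2}a(\ell)\,d\ell$, with $a$ analytic and $a(0)>0$. The scale of $R$ is fixed by $\int d\nu/\ell=1$. The lattice Green function then continues analytically from $\im x>0$ to $x=0$:
\begin{equation}
\mathcal M(x)=\int\frac{d\nu(\ell)}{\ell-x^2}=1+ib_1x+b_2x^2+ib_3x^3+\dots,
\label{green}
\end{equation}
with real $b_j$ and $b_1=\pi a(0)$. An example is the simple cubic lattice, each Cartesian component of the relative displacement of two neighbors being counted as a bond. Its known Green function \cite{Joy73} gives $b_1=0.626$, $b_2=0.190$ and $b_3=0.310$.

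The bonds are grouped into $K$ congruent cubic cells of $n$ bonds, and $\alpha=N/nK$. The energy is $E(u)=\sum_cV_c(\eps_c)$, where $\eps_c\in\mathbb R^n$ collects the extensions in cell $c$. The $V_c$ are independent centered Gaussian functions with
\begin{equation}
\EE\,V_c(\eps)V_c(\eps')=nf\!\left(\frac{|\eps-\eps'|^2}{2n}\right),\qquad f(y)=\int e^{-wy}\rho(dw).
\label{cov}
\end{equation}
Here $\rho$ is any nonzero finite positive measure with compact support in $(0,\infty)$. We write
\[
\phi=-f',\qquad s^2=\phi(0),\qquad v=f''(0),\qquad \sigma^2=\alpha v .
\]
The energy contains no bare modulus. All the rigidity will come from the thermal treatment.

The sample starts in equilibrium at any temperature. It is annealed at $T=1/\beta$ by Langevin dynamics, $du=-\nabla E\,dt+\sqrt{2T}\,d\mathcal W$, with $\mathcal W$ a Brownian motion. It is then quenched by steepest descent \cite{Sti82}, $u_{k+1}=u_k-h\nabla E(u_k)$, and the VDOS $g(\omega)$ is read from the Hessian of $E$. The annealing time tends to infinity first, so that $T$ is the fictive temperature. Next $n\to\infty$, and finally $k\to\infty$. Convergence is in probability over landscapes and noise, and spectra converge weakly. All estimates are uniform in $K$, so the sample may be arbitrarily large compared with a cell.

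Two bounds will be needed:
\begin{equation}
|\nabla V_c(\eps)|\le C(\sqrt n+|\eps|)+Z_c,\qquad
\sup_{|\eps|\le r\sqrt n}\|\nabla^2V_c(\eps)\|\le C(1+r).
\label{bounds}
\end{equation}
The first holds for all $\eps$, with $\EE Z_c^2\le C$. The second holds with probability tending to one. Indeed, for unit vectors $e$, the processes $e\cdot\nabla V_c(\eps)$ and $\sqrt n\,e\cdot\nabla^2V_c(\eps)e$ have bounded variances, and root-mean-square increments at most $C(|e-e'|+|\eps-\eps'|/\sqrt n)$. By the Sudakov--Fernique inequality, their mean supremum on $|\eps|\le j$ is at most $C(\sqrt n+j)$. By Borell's inequality, this supremum has Gaussian tails of bounded variance \cite{Adl07}. A union bound over the integers $j$ gives (\ref{bounds}).

\emph{Annealing.} Let $P$ be the law of the functions $V_c$, and let $P_\beta\propto e^{-\beta E(0)}P$. The Langevin motion does not explode, by (\ref{bounds}). The landscape seen from the moving point $u(t)$ is a Markov process. It is reversible with respect to $P_\beta$, by detailed balance and the translation invariance of $P$ \cite{Kom12}.

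The transition densities of $u(t)$ are positive, so an invariant function of this process is invariant under all shifts of $u$. It is then constant, because a stationary Gaussian field whose spectral measure has no atom is ergodic \cite{Cor82}. The initial law has a square-integrable density with respect to $P_\beta$. By the spectral theorem, this density tends to one in mean square. The annealed state is therefore $P_\beta$. An exponential weight shifts only the mean of a Gaussian field, so the annealed cell energies are distributed as
\begin{equation}
V_c(\eps)-\beta nf(|\eps|^2/2n),
\label{planted}
\end{equation}
with $V_c$ as in (\ref{cov}). The quench starts from $\eps_0=0$ in this landscape.

\emph{Quench.} Put $\langle F\rangle=\alpha\int F(\ell)\,d\nu(\ell)$. The quench is described by a recursion for scalar Gaussian variables $\xi_k(\ell)$, with $\xi_0=0$:
\begin{equation}
\xi_{k+1}=\xi_k-h\ell\psi_k,\qquad
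\psi_k=G_k\xi_k+\sum_{i<k}M_{ki}(\xi_k-\xi_i)+\eta_k .
\label{rec}
\end{equation}
The centered Gaussian variables $\eta_k$ do not depend on $\ell$. Responses are defined by $\xi_k=-\sum_{i<k}r_{ki}(\ell)\eta_i$, with $r_{ki}=0$ for $i\ge k$. With $\|\cdot\|$ the root-mean-square norm, the coefficients are
\begin{gather}
y_{ki}=\tfrac12\langle\|\xi_k-\xi_i\|^2\rangle,\qquad
\Phi_{ki}=\EE\,\eta_k\eta_i=\phi(y_{ki}),\nonumber\\
G_k=\beta\phi(y_{k0}),\qquad M_{ki}=f''(y_{ki})\langle r_{ki}\rangle,\qquad
\mu_k=G_k+\sum_{i<k}M_{ki}.
\label{coef}
\end{gather}
Equations of this type are known for a particle in a random potential \cite{Fra94}. They are proved here for the network by successive Gaussian conditioning, a method taken from Refs.~\cite{Bol14,Ben24}.

\textbf{Lemma.} \emph{Fix $k$ and let $n\to\infty$. Replace $\ell$ by the matrix $A=RR^T$, and the $\eta_i$ by vectors with independent components of covariance $\Phi$. Then $\xi_k$ and $\psi_k$ approximate the extensions and the bond tensions at step $k$, in mean square per bond. The energy per bond tends to}
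\begin{equation}
e_k=-\beta f(y_{k0})-\sum_{i<k}\phi(y_{ki})\langle r_{ki}\rangle .
\label{ek}
\end{equation}
\emph{Up to a term of rank at most $2k+1$, the stiffness matrix of cell $c$ is $\mu_k+o(1)+W_c$. The $W_c$ are independent matrices of the Gaussian orthogonal ensemble (GOE), with off-diagonal variance $v/n$.}

\emph{Proof.} First, $y_{ij}>0$ for $i\ne j$. If this holds up to step $k-1$, then $(\Phi_{ij})_{i,j<k}$ is positive definite, being a mixture of Gaussian kernels at distinct points. Since $\xi_k-\xi_i$ contains $\eta_{k-1}$ with the coefficient $-h\ell$, it also holds at step $k$.

All cells are equivalent, so we consider one and omit its index. Let $t_j=\nabla V(\eps_j)$. Suppose that the approximation holds for $\eps_0,\dots,\eps_k$, and that
\begin{equation}
t_j=\eta_j+\sum_{i<j}M_{ji}(\eps_j-\eps_i)+o(\sqrt n),\qquad j<k,
\label{ind}
\end{equation}
with $\eta_0,\dots,\eta_{k-1}$ determined by the gradients already observed. Scalar products within the cell, divided by $n$, are approximated by Gaussian quadratic forms of variance $O(1/n)$. Their means follow from the fact that a polynomial in $A$ has the same trace on every cell. Hence $|\eps_i-\eps_j|^2/2n\to y_{ij}$. For $a_i=\sum_{l<k}(\Phi^{-1})_{il}\eta_l$, with $\Phi$ restricted to indices below $k$, one finds likewise $a_i\cdot\eps_j/n\to-\langle r_{ji}\rangle$.

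Each point $\eps_j$ is a function of the earlier gradients. Given the past, the cell energies are therefore independent Gaussian functions, each conditioned on its gradients at known points. From (\ref{cov}), with $d=\eps-\eps'$,
\[
\EE\,V(\eps)\nabla V(\eps')=\phi\,d,\qquad
\EE\,\nabla V(\eps)\nabla V(\eps')^T=\phi-f''\,dd^T/n .
\]
Let $\Sigma$ be the covariance of the gradients at $\eps_0,\dots,\eps_{k-1}$. Orthogonally to the span of the points, it tends to $\Phi$ times the identity. Within the span, it is the covariance of the gradients of a field in bounded dimension, at distinct points. This is positive definite because the spectral density of the field is positive. Thus $\|\Sigma^{-1}\|$ is bounded with probability tending to one.

The conditional mean of $V$ is $U_{a'}$, where $a'=\Sigma^{-1}t$ and
\[
U_a(\eps)=\sum_{i<k}\phi\!\left(\frac{|\eps-\eps_i|^2}{2n}\right)a_i\cdot(\eps-\eps_i).
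\]
Differentiation gives, for $j\le k$,
\[
\nabla U_a(\eps_j)=\sum_{i<k}\Phi_{ji}a_i+\sum_{i<j}M_{ji}(\eps_j-\eps_i)+o(\sqrt n).
\]
For $j<k$ this agrees with (\ref{ind}). Hence $\Sigma(a-a')=o(\sqrt n)$, and $a'=a+o(\sqrt n)$.

The conditional covariance of $t_k$ is bounded. Outside a subspace of dimension at most $k$, it tends to the conditional variance $\varsigma_k^2$ of $\eta_k$ given its predecessors. Let $\zeta_k$ be the standardized fluctuation of $t_k$, which is a standard Gaussian vector independent of the past. Then $\eta_k=\sum_{i<k}\Phi_{ki}a_i+\varsigma_k\zeta_k$ has the required law, and (\ref{ind}) holds in probability for $j=k$. It also holds in mean square, because (\ref{bounds}) makes $|t_k|^2/n$ uniformly integrable. The second term of (\ref{planted}) adds the tension $G_k\eps_k+o(\sqrt n)$. A descent step multiplies the tensions by the bounded matrix $-hA$, which closes the induction.

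Finally, the conditioned function can be written $\tilde V+U_{a'-\tilde a}$. Here $\tilde V$ is an independent copy of $V$, and $\tilde a=\Sigma^{-1}(\nabla\tilde V(\eps_j))_{j<k}$. The quantities $\tilde a_i\cdot(\eps_k-\eps_i)/n$ and $\tilde V(\eps_k)/n$ have conditional variances $O(1/n)$. This gives (\ref{ek}), uniform integrability following again from (\ref{bounds}). The Hessian of $U_{a'-\tilde a}$ is $\sum_iM_{ki}+o(1)$ up to rank $2k$. That of the second term of (\ref{planted}) is $G_k+o(1)$ up to rank one. That of $\tilde V$ has covariance $(v/n)(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})$, so it is a GOE matrix plus a scalar of variance $v/n$. $\square$

\emph{Spectrum.} Perturbations of vanishing norm, or of rank $o(N)$, do not affect the VDOS. By the Lemma, the Hessian can thus be replaced by $H=R^T(\mu+W)R$, with $W=\oplus_cW_c$ and $\mu=\mu_k$. The average is taken as in Wegner's $n$-orbital model \cite{Weg79}. For $\im z>0$, let $\mathcal G=(H-z)^{-1}$ and $\Gamma=R\mathcal GR^T$. Gaussian integration by parts gives
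\[
\EE\,(WR\mathcal G)_c=-\frac vn\,\EE\,(\Tr\Gamma_{cc}+\Gamma_{cc})(R\mathcal G)_c .
\]
The gradient of $\Tr\Gamma_{cc}$ with respect to $W$ has squared norm $O(n)$. By the Gaussian Poincar\'e inequality, this trace has variance $O(1)$, and its mean does not depend on $c$. Hence $(QL-z)\EE\mathcal G=1$, with $Q=\mu-\sigma^2\EE\Tr(L\mathcal G)/N$, up to errors $O(1/n)$ in normalized traces. The same inequality shows that $\Tr\mathcal G/N$ is self-averaging. In the limit,
\begin{equation}
\int\frac{g(\omega)\,d\omega}{\omega^2-z}=\int\frac{d\nu(\ell)}{Q\ell-z},\qquad
Q(z)=\mu-\sigma^2\int\frac{\ell\,d\nu(\ell)}{Q\ell-z}.
\label{scba}
\end{equation}
The solution is fixed by contraction at large $\im z$, and elsewhere by analyticity. These are the self-consistent Born equations of heterogeneous elasticity \cite{Sch06}, with a single complex modulus $Q$ for all branches. It remains to determine $\mu$.

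\section{THEORETICAL RESULTS}

The state left by the thermal treatment is characterized first. Define $T_c=\phi(s^2/2v)/\sigma$.

\textbf{Result 1.} \emph{For $0<T<T_c$, there is exactly one $G>\sigma$ such that}
\begin{equation}
TG=\phi(y),\qquad y=\frac{\alpha s^2}{2G^2}.
\label{state}
\end{equation}
\emph{For every sufficiently small step $h$, the residual force per bond tends to zero in the quench. The mean local stiffness and the energy per bond tend to}
\begin{equation}
\mu=G+\frac{\sigma^2}{G},\qquad e=-\frac{f(y)}{T}-\frac{\alpha s^2}{G}.
\label{mue}
\end{equation}
\emph{The VDOS is given by (\ref{scba}) with this $\mu$, and the static modulus is $Q(0)=G$. The quantities $G$, $\mu$ and $-e$ increase strictly when $T$ decreases.}

\emph{Proof.} Regard (\ref{state}) as defining $T(G)$. Since $\phi$ is log-convex, $f''/\phi\le v/s^2$. Thus, for $G>\sigma$,
\[
\frac{d\ln T}{d\ln G}=-1+\frac{2yf''(y)}{\phi(y)}\le-1+\frac{\sigma^2}{G^2}<0 .
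\]
Also $T(\sigma)=T_c$ and $T(\infty)=0$. This proves the existence, uniqueness and monotonicity of $G$. The monotonicity of $\mu$ follows, and differentiation gives $de/dT=f(y)/T^2>0$. The convergence is shown in four steps.

(i) \emph{The displacement stays bounded.} Choose $h\ell_{\max}(\beta s^2+\sigma^2/G)\le1$. The responses obey
\begin{equation}
r_{k+1,j}=(1-h\ell\mu_k)r_{kj}+h\ell\Big(\sum_{i<k}M_{ki}r_{ij}+\delta_{kj}\Big).
\label{resp}
\end{equation}
Suppose that, up to step $k$, they are nonnegative and $\chi_i=\sum_jr_{ij}\le1/G$. Since $\|\eta_j\|=s$, we have $\|\xi_k\|\le s/G$. Therefore $y_{k0}\le y$ and $G_k\ge G$. Also $\sum_iM_{ki}\le\sigma^2/G$, so that $h\ell\mu_k\le1$. Equation (\ref{resp}) then gives $r_{k+1,j}\ge0$ and
\[
\chi_{k+1}\le(1-h\ell G_k)/G+h\ell\le1/G .
\]
These bounds thus hold at all steps.

(ii) \emph{The memory is short.} Let $\tau_k=\sum_j(k-j)r_{kj}$. From (\ref{resp}),
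\[
\tau_{k+1}=\chi_{k+1}+(1-h\ell\mu_k)\tau_k+h\ell\sum_{i<k}M_{ki}\,[\tau_i+(k-i)\chi_i].
\]
Set
\[
\Theta=\frac{\alpha}{h(G^2-\sigma^2)},\qquad
\bar\tau(\ell)=\frac1{G^2}\Big(\frac1{h\ell}+v\Theta\Big).
\]
Then $\langle\bar\tau\rangle=\Theta$. Here the finiteness of $\int d\nu/\ell$, and hence the dimension three, is used. If $\tau_i\le\bar\tau$ for $i\le k$, then
\[
\tau_{k+1}\le 1/G+(1-h\ell G)\bar\tau+h\ell v\Theta/G=\bar\tau .
\]
Consequently $\sum_i(k-i)\langle r_{ki}\rangle\le\Theta$ for every $k$.

(iii) \emph{The motion stops.} By (i), a cell stays in the ball $|\eps|^2\le2n(y+1)$ with probability tending to one. By (\ref{bounds}), its Hessian is bounded there by a constant $C_1$ that does not depend on $h$ or $k$. Choose also $h\ell_{\max}C_1\le1$. Taylor's formula and the Lemma give
\[
e_{k+1}\le e_k-\tfrac h2\langle\ell\|\psi_k\|^2\rangle .
\]
By (\ref{ek}), $e_k\ge-\beta f(0)-\alpha s^2/G$. Hence the squared force per bond, $\langle\ell\|\psi_k\|^2\rangle$, tends to zero. It follows that $y_{k,k-l}\to0$ for each fixed lag $l$. By the Cauchy--Schwarz inequality, $\langle\|\psi_k\|\rangle\to0$ as well.

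(iv) \emph{The limit is unique.} By (i)--(iii), $\sum_i\langle r_{ki}\rangle F(y_{ki})\to0$ for every continuous $F$ with $F(0)=0$. The choices $F=f''-v$, $F=(2s^2-2\phi)^{1/2}$ and $F(y')=\sqrt{y'}$ give, respectively,
\[
\sum_iM_{ki}-v\langle\chi_k\rangle\to0,\qquad
\langle\|\xi_k+\chi_k\eta_k\|\rangle\to0,\qquad
\sum_iM_{ki}\langle\|\xi_k-\xi_i\|\rangle\to0 .
\]
Inserting the last two in $\psi_k$ gives $\langle|1-G_k\chi_k|\rangle\to0$. Since $\chi_k$ and $\|\xi_k\|$ are bounded, $y_{k0}=\alpha s^2/2G_k^2+o(1)$. Every limit point of $G_k$ therefore solves (\ref{state}), and it exceeds $\sigma$ by (i). Hence $G_k\to G$, and (\ref{mue}) follows.

To identify $Q(0)$, note that the derivation of (\ref{scba}) also applies to
\begin{equation}
H'=L^{1/2}(\mu+\sigma S)L^{1/2},
\label{free}
\end{equation}
where $S$ is a single GOE matrix with limiting spectrum $[-2,2]$. As $\mu>2\sigma$, the limiting spectrum is nonnegative. For $z<0$, the normalized trace of $L(H'-z)^{-1}$ is at most that of $(\mu+\sigma S)^{-1}$, which tends to $1/G$ by the semicircle law. Thus $Q(z)\ge G$. At $z=0$, Eq.~(\ref{scba}) has the roots $G$ and $\sigma^2/G$, so $Q(0)=G$. $\square$

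The stiffness eigenvalues of a cell have mean $\mu$ and variance $v$. The elastic contrast $\sqrt v/\mu$ therefore decreases with aging, and so does the disorder parameter
\[
\gamma=\sigma^2/G^2\in(0,1).
\]
Equations (\ref{state}) and (\ref{mue}) relate both to the depth $-e$ in the landscape. When $f$ is a single exponential, they reduce to
\begin{equation}
\mu=-\frac{v}{s^2}\,e,\qquad \frac T{T_c}=\sqrt{\gamma\exp(1-\gamma)} .
\label{expo}
\end{equation}

Two samples are now compared. As in Ref.~\cite{Duv03}, Sample-1 is the aged one and Sample-2 the rejuvenated one, with fictive temperatures $T_1<T_2<T_c$. Let $I(\omega)=\int_0^\omega g$ be the integrated VDOS, $Q''(\omega)=-\im Q(\omega^2+i0)$ the loss modulus, and $x=\omega/\sqrt G$ the frequency in Debye units. The Debye VDOS is $g_D=2b_1\omega^2/(\pi G^{3/2})$.

\textbf{Result 2.} \emph{(a) At every frequency,}
\[
I_1(\omega)\le I_2(\omega/\vartheta),\qquad \vartheta^2=\frac{\mu_1+2\sigma}{\mu_2+2\sigma}>1 .
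\]
\emph{The peak of $I/\omega^3$, and that of the harmonic specific heat divided by the cubed temperature, are lower in Sample-1 by at least the factor $\vartheta^3$.}

\emph{(b) There is a frequency $\omega_*>0$, independent of the temperatures, such that for $0<\omega\le\omega_*$}
\begin{equation}
\frac{\partial g(\omega)}{\partial\mu}=-\frac1{\pi\sigma^2}\frac{\partial Q''}{\partial\omega}<0 .
\label{loss}
\end{equation}
\emph{In particular, $g_1(\omega)<g_2(\omega)$ throughout this range.}

\emph{(c) The decrease persists in Debye units. The function $J(X)=\int_0^XI(\sqrt G\,x)\,x^{-3}dx$ satisfies $J_1(X)\le J_2(X)$ for every $X$, while $J_1(\infty)=J_2(\infty)=1/2$. The two rescaled spectra never coincide, since}
\begin{equation}
\frac g{g_D}=1+\Big[\frac{b_3}{b_1}+\frac{5\gamma}{2(1-\gamma)}\Big]x^2+O(x^4).
\label{quartic}
\end{equation}

\emph{Proof of (a).} The bound $S\le2$ gives $\mu_1+\sigma S\ge\vartheta^2(\mu_2+\sigma S)$. The min--max principle, applied to (\ref{free}), gives the inequality. The heat capacity of a mode is a decreasing function of its frequency divided by the measuring temperature $\theta$. Hence the specific heats obey $c_1(\theta)\le c_2(\theta/\vartheta)$. Division by $\omega^3$ or $\theta^3$ gives the statement on the peaks.

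\emph{Proof of (b).} The function
\[
F=\int\ln(Q\ell-z)\,d\nu+\frac{(\mu-Q)^2}{2\sigma^2}
\]
is stationary in $Q$, and $-\partial_zF$ is the resolvent in (\ref{scba}). Since $\partial_\mu F=(\mu-Q)/\sigma^2$, the $\mu$-derivative of the resolvent is $\partial_zQ/\sigma^2$. Its imaginary part gives the equality in (\ref{loss}), wherever $Q$ continues analytically to real frequencies. This continuation and the sign remain to be established.

In Debye units, put $Q=G(1-p)$, denote the resolvent by $m$, and set $\delta=(1-\gamma)/2$. Equation (\ref{scba}) becomes
\begin{equation}
p(2\delta-p)=\gamma x^2m,\qquad m=\frac1{1-p}\,\mathcal M\!\left(\frac x{\sqrt{1-p}}\right).
\label{red}
\end{equation}
The physical solution is analytic for $\im x>0$ and vanishes as $x\to0$ along the imaginary axis. We must show that $\partial_x\im p>0$ for small real $x>0$, uniformly in $\delta\in(0,1/2)$.

For $\delta\ge\delta_0>0$, the implicit function theorem applies uniformly to $p/\gamma x^2$. It gives the convergent expansion
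\begin{equation}
p=\frac{\gamma x^2}{2\delta}\,[1+ib_1x+O(x^2)].
\label{smallp}
\end{equation}
Thus $\partial_x\im p=\gamma x^2[3b_1/2\delta+O(x)]>0$.

For small $\delta$, apply the Weierstrass preparation theorem to $p^2-2\delta p+\gamma x^2m$ at $p=x=\delta=0$, with $m$ taken from (\ref{red}). The equation becomes
\[
(p-\delta+x^2D)^2=\Delta,\qquad \Delta=\delta^2-x^2B .
\]
Here $D$ and $B$ are convergent series in $ix$ and $\delta$ with real coefficients. Comparison of the terms $x^2$, $x^3$ and $px^2$ gives
\[
D=\tfrac12+O(|x|+\delta),\qquad B=1+ib_1x+O(|x|^2+\delta).
\]
For small real $x>0$, $\im B=x[b_1+O(x^2+\delta)]$, so that $\im\Delta<0$. The solution is therefore analytic there, and
\begin{equation}
p=\delta-x^2D-\sqrt\Delta,\qquad \gamma m=B-x^2D^2-2D\sqrt\Delta ,
\label{weier}
\end{equation}
with $\sqrt\Delta$ in the fourth quadrant. Now
\[
\partial_x\im p=\im\frac{\partial_x(x^2B)}{2\sqrt\Delta}+O(x^2).
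\]
For small $x$ and $\delta$, the numerator has modulus at least $x$ and argument between $b_1x$ and $\pi/4$. The argument of $1/\sqrt\Delta$ lies between $0$ and $\pi/2$. The first term is thus at least $x\sin(b_1x)/(2|\Delta|^{1/2})$. It dominates the second, because $|\Delta|^{1/2}=O(x+\delta)$.

The two cases give a common interval $0<x\le x_*$. Since $G>\sigma$, one may take $\omega_*=x_*\sqrt\sigma$.

\emph{Proof of (c).} Substitution of (\ref{smallp}) in $m$ gives (\ref{quartic}). In Debye units, $\mu=1+\gamma$ and $\sigma^2=\gamma$, so that $\partial_\gamma F=\frac12-p^2/2\gamma^2$. With $z=x^2$, it follows that $\partial_\gamma m=\partial_z(p^2/2\gamma^2)$.

The normalized trace of $L(H'-z)^{-1}$ is the Stieltjes transform of a positive measure, and its limit equals one at $z=0$. Subtracting this value gives $p=\gamma z\int d\kappa(\lambda)/(\lambda-z)$, with $\kappa$ a probability measure. The equation for $\partial_\gamma m$ is then the case $\Psi(\lambda)=1/(\lambda-z)$ of
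\begin{equation}
\frac{d}{d\gamma}\int\Psi(x^2)\,dI=\frac12\iint
\frac{\lambda^2\Psi'(\lambda)-\lambda'^2\Psi'(\lambda')}{\lambda-\lambda'}\,d\kappa(\lambda)\,d\kappa(\lambda').
\label{convex}
\end{equation}
The supports are compact. Expansion at large $z$ extends (\ref{convex}) to polynomials, and approximation extends it to smooth $\Psi$.

The right side is nonnegative when $\lambda^2\Psi'$ is nondecreasing. The function $\Psi=(X^{-2}-\lambda^{-1})_+$, where $(\cdot)_+$ is the positive part, is a uniform limit of such functions. Its mean is therefore nondecreasing in $\gamma$. Since $\int x^{-2}dI=m(0)=1$ for every $\gamma$, the same is true of $\int(x^{-2}-X^{-2})_+\,dI=2J(X)$. The value $m(0)=1$ also gives $J(\infty)=1/2$. $\square$

As $T\to T_c$, $\delta$ tends to zero and the boson peak itself enters the range of Result 2(b). Define
\[
b_*=\tfrac{21}8+\tfrac{35}8b_1+\tfrac58b_1^2-\tfrac52b_2-b_3 .
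\]
For the simple cubic lattice, $b_*=4.82$.

\textbf{Result 3.} \emph{Suppose $b_*>0$, and take $\omega_*$ small enough. As $\delta\to0$, the maximum of $g/\omega^2$ on $(0,\omega_*]$ has position and height}
\begin{equation}
\omega_{BP}=\frac{\sqrt{\sigma\delta}}{(2b_*)^{1/4}}\,[1+o(1)],\qquad
\frac{g(\omega_{BP})}{\omega_{BP}^2}=\frac2{\pi\sigma^{3/2}}\Big[1+b_1-\sqrt{2b_*}\,\delta+o(\delta)\Big].
\label{peak}
\end{equation}
\emph{If $\delta_1\to0$ with $\delta_2/\delta_1<1$ fixed, then, uniformly on $(0,\omega_*]$,}
\begin{equation}
\frac{g_2-g_1}{\omega^2}=\frac2{\pi\sigma^{3/2}}\left[\Big(1-\frac{\sigma\delta_2^2}{\omega^2}\Big)_+^{1/2}-\Big(1-\frac{\sigma\delta_1^2}{\omega^2}\Big)_+^{1/2}+o(1)\right].
\label{diff}
\end{equation}
\emph{On this range the difference is largest at $\omega=\sqrt\sigma\,\delta_1[1+o(1)]$, below the boson peak of both samples.}

\emph{Proof.} Let $\varrho=\pi\sigma^{3/2}g/2\omega^2=\gamma^{3/4}\im m/x$. By (\ref{weier}),
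\begin{equation}
\varrho=b_1+(1-\delta^2/x^2)_+^{1/2}+o(1)
\label{step}
\end{equation}
as $x$ and $\delta$ tend to zero, uniformly in their ratio. When $x$ stays away from zero, $\varrho$ converges uniformly to its value at $\delta=0$, which cancels between the samples. Together with $G\to\sigma$, this proves (\ref{diff}). The limiting difference is nondecreasing up to $\sqrt\sigma\,\delta_1$ and decreases to zero beyond, which locates its maximum.

For small $\delta/x$, write $\sqrt\Delta=-ix(B-\delta^2/x^2)^{1/2}$. Then $\varrho$ is analytic in the three variables $x^2$, $\delta$ and $\delta^2/x^2$. By (\ref{weier}), the coefficient of $\delta^2/x^2$ is $-1/2$. The coefficient of $\delta$ is zero. Indeed, at fixed $\omega>0$ the VDOS depends on $\delta$ only through $\mu=2\sigma+O(\delta^2)$, and the derivative (\ref{loss}) stays bounded.

To find the coefficient of $x^2$, put $\delta=0$, $x=it$ and $q=1-p$. Equation (\ref{red}) reads
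\[
q=1+t\sqrt m,\qquad m=q^{-1}-b_1tq^{-3/2}-b_2t^2q^{-2}+b_3t^3+O(t^4).
\]
Iteration gives $m=1-(1+b_1)t+(\frac32+2b_1-b_2)t^2-b_*t^3+O(t^4)$. Since $2\delta\le x^2+\delta^2/x^2$, we obtain
\[
\varrho=1+b_1-b_*x^2-\frac{\delta^2}{2x^2}+O\big((x^2+\delta^2/x^2)^2\big).
\]
At $\delta=0$, $\varrho<1+b_1$ on a small interval $(0,x_*]$. A maximizer must therefore have $x\to0$ and, by (\ref{step}), $\delta/x\to0$. Minimizing $b_*x^2+\delta^2/2x^2$ gives (\ref{peak}). $\square$

\section{DISCUSSION}

The features reported by Duval et al.\ \cite{Duv03} are all found in the model. The aged sample has the lower peak, and the difference culminates below the peak and fades above it. The weaker elastic contrast that they proposed is here a consequence of the dynamics. The calculation also specifies its mechanism: the spread of the local stiffnesses is unchanged, while their mean grows as the sample sinks in the landscape. In the model, this contrast distinguishes soft and stiff deformations within each cell, rather than soft and stiff regions of space. No fit to PMMA is attempted, since its function $f$ is not known.

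The position of the largest difference is not, by itself, evidence against a simple elastic rescaling. A small dilation of all frequencies produces a difference proportional to $3\varrho+\omega\,d\varrho/d\omega$, which is already decreasing at the peak. The discriminating test is Result 2(c). It requires only the two spectra and the sound velocities. Equation (\ref{loss}) offers another test: for close fictive temperatures, the integrated difference $I_2-I_1$ should follow the harmonic loss modulus. This complements the known relation between the excess VDOS and the sound attenuation of a single sample \cite{Sch07}.

The departure from Debye scaling can be small. Near $T_c$, $G=\sigma[1+\delta+O(\delta^2)]$. For the simple cubic lattice, Eq.~(\ref{peak}) gives a relative decrease $1.91\,\delta$ of the peak, of which $1.5\,\delta$ is shared by the Debye level. To first order, a stiffening of 5\% thus lowers the peak by about 10\%, but its ratio to the Debye level by only 2\%. This may explain the success of the rescaling used by Monaco et al.\ \cite{Mon06}. The remainder has the sign found by Festi et al.\ \cite{Fes26}. However, these authors detected no change of the $\omega^4$ coefficient, contrary to Eq.~(\ref{quartic}), and could not fit their ultrastable glass by heterogeneous elasticity. The present model does not remove that difficulty.

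Moriel et al.\ \cite{Mor24} noted that annealing suppresses the tail of $g-g_D$ but raises this excess at higher frequencies. Both trends occur here near $T_c$. The tail decreases by Eq.~(\ref{quartic}). At a fixed frequency, $g$ changes only at order $\delta^2$ while $g_D$ decreases at order $\delta$, so the excess increases. These opposite trends therefore do not require quasilocalized modes.

The exponents in Result 3 are those found near an elastic instability, in effective-medium theory, by DeGiuli et al.\ \cite{DeG14}. The idea that the depth in the landscape sets the distance to this instability is due to Grigera et al.\ \cite{Gri03}. What is added here is that Eq.~(\ref{scba}) is exact for a specified Hamiltonian and treatment, that the distance to the instability is calculated from $T$, and that the inequalities of Result 2 hold at any distance from it.

The method is related to work on mean-field landscapes. Barrat, Franz and Parisi \cite{Bar97} followed equilibrium states of spin glasses in temperature, and Folena et al.\ \cite{Fol20} studied their quench by steepest descent. Result 1 is the analogue of their state-following solution for an extended solid, whose acoustic modes relax arbitrarily slowly. It is obtained without replicas or an ansatz for long times. Hessian spectra of elastic manifolds in Gaussian potentials were calculated by Fyodorov and Le Doussal \cite{Fyo20} and by Xu and Zeng \cite{Xu22}. Those results concern the ground state of a pinned system, which has neither sound waves nor a thermal history.

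The calculation has limits. Large cells suppress the rare soft regions responsible for quasilocalized modes and two-level systems. The density is fixed, and the bond extensions are linear in the displacements. Annealing is carried to equilibrium, so the dependence on a finite aging time is not obtained. Quenches from $T\ge T_c$ are not covered. Finally, the pointwise decrease of $g$ is proved up to $\omega_*$, and this range is shown to contain the boson peak only near $T_c$. At lower fictive temperatures, the decrease of the peak is established for the integrated VDOS and the specific heat.

\section{CONCLUSION}

The decrease of the low-frequency VDOS by physical aging has been derived from the annealing and quench dynamics of a three-dimensional model glass. In the limit of large cells, the fictive temperature fixes the energy, the modulus, the elastic contrast and the whole spectrum, through Eqs.~(\ref{scba})--(\ref{mue}). This gives an explicit relation between the energy landscape and the local elasticity. The decrease cannot be absorbed in the Debye frequency, and near the stability threshold it is largest below the boson peak. A natural next problem is to follow the spectrum during incomplete aging, with cells of finite size.

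\end{document}
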